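\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\field}{\mathsf k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Car}{\mathbf C}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}

\title[The singular Frobenius theorem]{The singular Frobenius theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study germs of foliations with singular set of codimension at least three over algebraically closed fields of characteristic $p>0$, without assuming that they are closed under $p$-th powers. In codimension one, we give a normal form showing that every such germ is the pull-back of a nonsingular foliation. This extends Malgrange's singular Frobenius theorem to all characteristics. We also show that the corresponding statement for Pfaffian systems, which holds over the complex numbers, is false in every positive characteristic and every codimension at least four.
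\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
By Frobenius' theorem, a germ of nonsingular integrable holomorphic $1$-form is a unit times an exact form. After earlier work of Reeb \cite{Reeb} and Moussu \cite{Moussu}, Malgrange \cite{MalgrangeI} proved that the same is true when the form has a singular set of codimension at least three. He then extended the result to Pfaffian systems of any rank \cite{MalgrangeII}. His theorems can be restated as follows.
\begin{itemize}
\item[$(\mathrm M_q)$] An integrable Pfaffian system of rank $q$ with singular set of codimension at least three is the pull-back of a nonsingular integrable system of rank $q$.
\end{itemize}

In characteristic $p>0$, even a nonsingular foliation may have no first integrals other than $p$-th powers. The obstruction is its $p$-curvature. Thus $(\mathrm M_q)$ is the formulation of the singular Frobenius theorem that has a chance of remaining true. Malgrange builds the nonsingular system by the Godbillon--Vey algorithm, which divides by factorials and breaks down at order $p$.

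Nonsingular foliations closed under $p$-th powers are classically known to have first integrals, see \cite{Ekedahl}. Nonsingular vector fields admit a formal normal form without that assumption, see \cite[\S II.1]{McQuillan}. For singular foliations, the closest result we know is global: Fassarella, Mendson, dos Santos and Touzet \cite{FMST} recently proved that a codimension one foliation on $\mathbb P^n$ with singular set of codimension at least three is defined by a closed homogeneous polynomial $1$-form. The local version of this statement is false, as Example \ref{Ex:notclosed} shows.

\subsection{Statement and discussion of the main results}
Let $\field$ be an algebraically closed field of characteristic $p>0$. Let $\OO$ be either $\field[[x_1,\ldots,x_n]]$ or the Henselization of $\field[x_1,\ldots,x_n]$ at the origin. We write $\mm$ for its maximal ideal and $\OO^p$ for its subring of $p$-th powers.

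Our first result proves $(\mathrm M_1)$, with an explicit nonsingular foliation.

\begin{THM}\label{THM:A}
Let $\omega$ be an integrable $1$-form over $\OO$ with $\codim\sing(\omega)\ge 3$. Then there exist a unit $u\in\OO$, a function $f\in\mm$, a closed $1$-form $\gamma$ over $\OO$, and a polynomial $A\in\OO^p[t]$ of degree less than $p$, such that
\[
\omega=u\,\bigl(df+A(f)\,\gamma\bigr).
\]
In particular, $\omega/u$ is the restriction to the graph $\{t=f\}$ of the nonsingular integrable $1$-form $dt+A(t)\gamma$.
\end{THM}

Conversely, every $1$-form of this shape is integrable. Theorem \ref{THM:A} therefore describes all solutions of $\omega\wedge d\omega=0$ with small singular set. Since it holds over the Henselian ring, the normal form of an algebraic foliation exists locally for the \'etale topology. Over $\mathbb C$, by contrast, Malgrange's first integral is usually transcendental.

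Our second result shows that the analogy with the complex case does not persist in higher codimension.

\begin{THM}\label{THM:B}
For every prime $p$ and every $q\ge4$, the statement $(\mathrm M_q)$ is false over $\field$. More precisely, there is an integrable polynomial Pfaffian system of rank $q$ on $\mathbb A^{2q-1}_{\field}$, with singular set of codimension $q-1$, whose formal germ at the origin is not the pull-back of a nonsingular integrable system of rank $q$.
\end{THM}

We do not decide $(\mathrm M_2)$ and $(\mathrm M_3)$.

The proof of Theorem \ref{THM:A} uses the $p$-curvature in place of the Godbillon--Vey algorithm. If the $p$-curvature is nonzero, then $\omega/P$ is closed for a suitable equation $P$ of its degeneracy divisor. This fact comes from \cite{CLLPT} and \cite{MP}. With the Cartier operator we find a closed regular form $\gamma$ such that $\omega-P\gamma$ has zero $p$-curvature. The new form may be singular in codimension two. Nevertheless, it has a first integral at every point of codimension at most two, and a purity statement (Proposition \ref{P:purity}) provides one at the origin. For Theorem \ref{THM:B}, we show that the $p$-curvature of a pull-back extends to a commuting family defined in all directions, and we exhibit a system for which no such extension exists.

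\section{Basic definitions}

\subsection{Forms and Pfaffian systems}
The ring $\OO$ is regular, local and Henselian. It is a free $\OO^p$-module on the monomials whose exponents are all less than $p$. Hence $\Der(\OO)$ is free on the derivations $\partial_i=\partial/\partial x_i$. We put $\Omega^1=\bigoplus_i\OO\,dx_i$ and $\Omega^j=\bigwedge^j\Omega^1$, and we write $K$ for the fraction field of $\OO$. Forms with coefficients in $K$ are called rational.

A \emph{Pfaffian system of rank $q$} is a submodule of $\Omega^1$ generated by $q$ forms with nonzero wedge product $\Theta$. Its singular set is the zero set of the coefficients of $\Theta$ in $\Spec\OO$. The empty set has infinite codimension. The system is \emph{integrable} if $d\eta\wedge\Theta=0$ for each generator $\eta$. It is the \emph{pull-back} of a system on another smooth formal germ, under a map of germs $\varphi$, if its completion is generated by the pull-backs under $\varphi$ of the generators of that system.

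We use the de Rham--Saito lemma \cite{Saito} in the following form: if $\omega\in\Omega^1$ satisfies $\codim\sing(\omega)\ge3$, and $\eta\in\Omega^2$ satisfies $\eta\wedge\omega=0$, then $\eta=\beta\wedge\omega$ for some $\beta\in\Omega^1$. This is a statement about the Koszul complex and holds in any characteristic.

\subsection{Powers of derivations and the Cartier operator}
A nonzero integrable $1$-form $\omega$ is \emph{$p$-closed} if $\omega(v^p)=0$ for every $v\in\Der(K)$ with $\omega(v)=0$. By Hochschild's formula, $(hv)^p-h^pv^p\in Kv$ for $h\in K$, so it is enough to test this on $\Der(\OO)$. A form proportional to a nonzero exact form is $p$-closed.

For a derivation $D$ of a commutative ring of characteristic $p$ and an element $a$ of that ring, Jacobson's formula gives the identity of operators
\begin{equation}\label{E:Jacobson}
(D+a)^p=D^p+a^p+D^{p-1}(a).
\end{equation}

The Cartier operator \cite{Cartier} sends a closed rational $1$-form $\sigma$ to the rational $1$-form $\Car\sigma$ characterized by
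\begin{equation}\label{E:Cartier}
\bigl((\Car\sigma)(v)\bigr)^p=\sigma(v^p)-v^{p-1}\bigl(\sigma(v)\bigr)\qquad\text{for all } v\in\Der(K),
\end{equation}
see also \cite[Lemma 4.16]{MP}. It is additive, and satisfies $\Car(h^p\sigma)=h\,\Car\sigma$ and $\Car(h^{p-1}dh)=dh$. Taking $v=\partial_i$ in \eqref{E:Cartier} shows that $\Car\sigma\in\Omega^1$ whenever $\sigma\in\Omega^1$.

\subsection{Taylor expansions}
The next lemma is the standard argument behind Cartier descent, compare \cite[Theorem 5.1]{Katz}.

\begin{lemma}\label{L:Taylor}
Let $M$ be a module over $\mathbb F_p[z_1,\ldots,z_r]$. Let $D_1,\ldots,D_r$ be commuting additive endomorphisms of $M$ with $D_i^p=0$ and $[D_i,z_j]=\delta_{ij}$. If $M_0=\bigcap_i\ker D_i$, then
\[
M=\bigoplus_{0\le i_1,\ldots,i_r<p}z_1^{i_1}\cdots z_r^{i_r}M_0 .
\]
\end{lemma}
\begin{proof}
Suppose $r=1$. If $D^{j+1}m=0$ with $j<p$, then $D^jm\in M_0$ and $D^j$ kills $m-z^jD^jm/j!$. By induction on $j$, the summands generate $M$. The sum is direct because $D^j$ acts on $z^jM_0$ by $z^jm\mapsto j!\,m$ and kills $z^iM_0$ for $i<j$. The general case follows by induction on $r$, since $\ker D_1$ is stable under $z_j$ and $D_j$ for $j\ge2$.
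\end{proof}

\begin{lemma}\label{L:constants}
Let $R$ be the localization of $\OO$ at a prime ideal. Let $g\in R$ be such that $dg$ is nonzero and its coefficients have no common factor in $R$. Then
\[
\{h\in R \mid dh\wedge dg=0\}=\bigoplus_{0\le i<p}R^p\,g^i .
\]
\end{lemma}
\begin{proof}
Call $B$ the ring on the left. It is contained in $K^p(g)$, because $p$-independent elements of $K$ have linearly independent differentials. For $h\in B$, the assumption on $dg$ gives $dh=D(h)\,dg$ with $D(h)\in R$. Differentiating, we see that $D(h)\in B$. The operator $D$ is the restriction of the derivation $d/dg$ of $K^p(g)$ over $K^p$. Hence $D^p=0$, $D(g)=1$, and $\ker D=K^p\cap R=R^p$. Now apply Lemma \ref{L:Taylor}.
\end{proof}

\section{First integrals}

We say that a $1$-form $\omega$ \emph{has a first integral at} a prime $\pp\subset\OO$ if $\omega=u\,dg$ with $g\in\OO_\pp$ and $u$ a unit of $\OO_\pp$. The primes with this property form an open subset of $\Spec\OO$.

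\subsection{Two local criteria}
The first criterion is classical.

\begin{lemma}\label{L:nonsingular}
Let $\omega\in\Omega^1$ be integrable and $p$-closed. Then $\omega$ has a first integral at every prime $\pp\notin\sing(\omega)$.
\end{lemma}
\begin{proof}
Write $\omega=\sum a_i\,dx_i$, where we may assume $a_1\notin\pp$. For $j\ge2$ put $D_j=\partial_j-(a_j/a_1)\partial_1$. The derivations $[D_i,D_j]$ and $D_j^p$ are killed by $\omega$ and by $dx_2,\ldots,dx_n$, so they vanish. By Lemma \ref{L:Taylor}, we can write $x_1=\sum_I x^Ig_I$, where the $x^I$ are monomials in $x_2,\ldots,x_n$ and each $g_I\in\OO_\pp$ is killed by all the $D_j$. Applying $\partial_1$, we find that $\partial_1g_I$ is a unit of $\OO_\pp$ for some $I$. Since $dg_I=(\partial_1g_I/a_1)\,\omega$, the lemma follows.
\end{proof}

The second criterion puts no condition on the singular set. For $e=0$ and $e=1$, it follows from Cartier's descriptions of exact and logarithmic forms. In general, it reflects the description of torsors under group schemes of height one in \cite{ArtinMilne}. We give a direct proof.

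\begin{lemma}\label{L:eigenform}
Let $\sigma$ be a closed $1$-form with coefficients in $\OO_\pp$. If $\Car\sigma=e\,\sigma$ for some $e\in\OO_\pp$, then $\sigma$ has a first integral at $\pp$.
\end{lemma}
\begin{proof}
Write $\sigma=\sum s_i\,dx_i$. By \eqref{E:Cartier}, we have $\partial_i^{p-1}s_i=-e^ps_i^p$. Let
\[
M=\OO_\pp[T]/(T^p-e^pT),
\]
and extend $\partial_i$ to $M$ by $\partial_iT=0$. The operators $D_i=\partial_i-s_iT$ commute because $\sigma$ is closed. By \eqref{E:Jacobson},
\[
D_i^p=-s_i^pT^p-(\partial_i^{p-1}s_i)\,T=-s_i^p\,(T^p-e^pT)=0 .
\]
Lemma \ref{L:Taylor} shows that $M$ is generated over $\OO_\pp$ by the elements $h=\sum_{j<p}h_jT^j$ satisfying $dh=Th\,\sigma$. The linear form $h\mapsto h_0+e^ph_{p-1}$ on $M$ is surjective, so it takes a unit value on one of these elements. Comparing the coefficients of $T$ for that element gives $dh_1=(h_0+e^ph_{p-1})\,\sigma$.
\end{proof}

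\subsection{Purity}
The existence of a first integral can be tested in codimension two.

\begin{prop}\label{P:purity}
Let $\omega\in\Omega^1$ be a form whose coefficients have no common factor. If $\omega$ has a first integral at every prime of height at most two, then $\omega=u\,df$ with $u\in\OO$ a unit and $f\in\mm$.
\end{prop}
\begin{proof}
Let $U\subset\Spec\OO$ be the open set where $\omega$ has a first integral. Its complement has codimension at least three, so
\begin{equation}\label{E:depth}
H^0(U,\OO_U)=\OO\qquad\text{and}\qquad H^1(U,\OO_U)=0 .
\end{equation}

Let $B=\{h\in\OO\mid dh\wedge\omega=0\}$. For $h\in B$ we have $dh\in\OO\omega$, since the coefficients of $\omega$ have no common factor. Consider the finite $\OO$-algebra $S=\OO\otimes_{\OO^p}B$, the kernel $I$ of the multiplication map $S\to\OO$, and the $\OO$-linear map
\[
\rho\colon I\longrightarrow\OO\omega,\qquad \sum a_j\otimes h_j\longmapsto\sum a_j\,dh_j .
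\]
We claim that $\rho$ is surjective.

Let $\pp\in U$ and write $\omega=u\,dg$ over $\OO_\pp$. Every element of $\OO_\pp$ has a denominator in $\OO^p$, so the formation of $B$ commutes with localization. Lemma \ref{L:constants} then gives
\[
S_\pp=\OO_\pp[\varepsilon]/(\varepsilon^p),\qquad I_\pp=(\varepsilon),\qquad \varepsilon=1\otimes g-g\otimes1 .
\]
We have $\rho(\varepsilon)=dg$, and $\rho(I^2)=0$ by the Leibniz rule. Let $\mathcal I$ be the coherent sheaf on $U$ defined by $I$. The local description shows that
\[
0\longrightarrow\mathcal I^2\longrightarrow\mathcal I\stackrel{\rho}{\longrightarrow}\OO_U\,\omega\longrightarrow0
\]
is exact, that $\mathcal I^p=0$, and that $\mathcal I^j/\mathcal I^{j+1}\simeq(\mathcal I/\mathcal I^2)^{\otimes j}\simeq\OO_U$ for $1\le j<p$. By \eqref{E:depth}, we get $H^1(U,\mathcal I^2)=0$. Hence $\omega$ lifts to a section of $\mathcal I$ over $U$.

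It remains to see that $H^0(U,\mathcal I)=I$. The $\OO^p$-module $B$ is the kernel of the map $\OO\to\Omega^2$, $h\mapsto dh\wedge\omega$, between finite free $\OO^p$-modules. As $\OO$ is flat over $\OO^p$, the module $I$ is the kernel of a map
\[
\OO\otimes_{\OO^p}\OO\longrightarrow(\OO\otimes_{\OO^p}\Omega^2)\oplus\OO
\]
between finite free $\OO$-modules. The first equality in \eqref{E:depth} now gives $H^0(U,\mathcal I)=I$, which proves the claim.

Thus $\omega=\sum a_j\,dh_j$ with $a_j\in\OO$ and $h_j\in B$. Writing $dh_j=b_j\omega$, we get $\sum a_jb_j=1$, so some $b_j$ is a unit. We take $f=h_j-h_j(0)$.
\end{proof}

\section{Foliations of codimension one}

\subsection{The degeneracy divisor of the \texorpdfstring{$p$}{p}-curvature}
We need a local version of results from \cite{CLLPT} and \cite[Section 4]{MP}, and we include its proof.

\begin{lemma}\label{L:divisor}
Let $\omega\in\Omega^1$ be integrable and not $p$-closed. There is a nonzero $P\in\OO$ such that $\omega/P$ is closed and $\omega(v^p)\in P\cdot\OO^p$ for every $v\in\Der(\OO)$ with $\omega(v)=0$.
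\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of $v\in\Der(\OO)$ with $\omega(v)=0$ and $\omega(v^p)\neq0$. It is not empty. For $v\in\mathcal T$ put $\sigma_v=\omega/\omega(v^p)$. The operator $\operatorname{ad}(v^p)=\operatorname{ad}(v)^p$ preserves $\ker\omega$. Hence the Lie derivative $L_{v^p}\sigma_v=i_{v^p}d\sigma_v$ is a multiple of $\sigma_v$. It kills $v^p$, so it is zero. Contracting $\sigma_v\wedge d\sigma_v=0$ with $v^p$, we obtain $d\sigma_v=0$.

Fix $v_0\in\mathcal T$ and put $P_0=\omega(v_0^p)$. For $v\in\mathcal T$, the ratio $h=\omega(v^p)/P_0$ satisfies $dh\wedge\omega=0$, since $\sigma_v$ and $\sigma_{v_0}$ are closed. As $\omega$ is not $p$-closed, this forces $dh=0$. Thus $\omega(v^p)=c_v^pP_0$ with $c_v\in K$.

We have $c_{v_0}=1$ and $c_v^pP_0\in\OO$, and $\OO$ is factorial. So there is $c\in K$ whose order along each prime divisor is the minimum of the orders of the $c_v$. The function $P=c^pP_0$ belongs to $\OO$ and has the required properties.
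\end{proof}

The divisor of the function $P$ just constructed is the degeneracy divisor of the $p$-curvature, in the terminology of \cite{MP}.

\subsection{Removing the \texorpdfstring{$p$}{p}-curvature}
When the singular set is small, the $p$-curvature of $\omega/P$ can be cancelled by a closed form without poles.

\begin{prop}\label{P:remove}
Let $\omega$ and $P$ be as in Lemma \ref{L:divisor}, and put $\sigma=\omega/P$. If $\codim\sing(\omega)\ge3$, then there exist $e\in\OO$ and a closed form $\gamma\in\Omega^1$ such that
\[
\Car(\sigma-\gamma)=e\,(\sigma-\gamma).
\]
\end{prop}
\begin{proof}
Put $\tau=\Car\sigma$ and write $\omega=\sum a_i\,dx_i$. If $v\in\Der(\OO)$ is killed by $\omega$, then \eqref{E:Cartier} gives $\tau(v)^p=\omega(v^p)/P$, and so $\tau(v)\in\OO$. Taking $v=a_j\partial_i-a_i\partial_j$, we see that $\tau\wedge\omega\in\Omega^2$. By the de Rham--Saito lemma, $\tau\wedge\omega=\beta\wedge\omega$ for some $\beta\in\Omega^1$. Therefore
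\begin{equation}\label{E:tau}
\tau=\beta+e\,\sigma\qquad\text{with } e\in K .
\end{equation}
The form $P\tau=\Car(P^{p-1}\omega)$ belongs to $\Omega^1$, hence so does $e\,\omega=P\tau-P\beta$. The coefficients of $\omega$ have no common factor, so $e\in\OO$.

Write $\beta=\sum\beta_i\,dx_i$. By Hensel's lemma, each of the equations
\[
b_i-e\,x_i^{p-1}b_i^p=\beta_i
\]
has a solution $b_i\in\OO$. The form $\gamma=\sum b_i^p\,x_i^{p-1}dx_i$ is closed, and
\[
\Car\gamma=\sum b_i\,dx_i=\beta+e\,\gamma .
\]
Subtracting this from \eqref{E:tau} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
We prove a slightly more precise statement.

\begin{thm}\label{T:A}
Let $\omega\in\Omega^1$ be integrable, with $\codim\sing(\omega)\ge3$. Then
\[
\omega=u\,\bigl(df+A(f)\gamma\bigr),
\]
where $u$ is a unit, $f\in\mm$, the form $\gamma\in\Omega^1$ is closed, and $A\in\OO^p[t]$ has degree less than $p$. If $\omega$ is $p$-closed, one can take $A=0$. Otherwise, one can arrange that $A(f)$ is an equation of the degeneracy divisor of the $p$-curvature.
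\end{thm}
\begin{proof}
If $\omega$ is $p$-closed, then Lemma \ref{L:nonsingular} and Proposition \ref{P:purity} give $\omega=u\,df$.

Assume that $\omega$ is not $p$-closed, and let $P$ be given by Lemma \ref{L:divisor}. If $P$ is a unit, we take $u=P$, $f=0$, $A=1$ and $\gamma=\omega/P$. So we may assume $P\in\mm$. With $e$ and $\gamma$ given by Proposition \ref{P:remove}, put
\[
\omega'=\omega-P\gamma\qquad\text{and}\qquad\sigma'=\omega'/P .
\]
Then $\sigma'$ is closed and $\Car\sigma'=e\,\sigma'$.

If some $\pi\in\mm$ divided all the coefficients of $\omega'$, then those of $\omega$ would lie in the proper ideal $(\pi,P)$. This ideal has height at most two, contrary to our assumption. Hence $\omega'$ is nonzero and its coefficients have no common factor. It is integrable because $\sigma'$ is closed. It is also $p$-closed: if $\sigma'(v)=0$, then \eqref{E:Cartier} gives $\sigma'(v^p)=\bigl(e\,\sigma'(v)\bigr)^p=0$.

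Let $\pp$ be a prime of height at most two. If $P\in\pp$, then $\omega'\equiv\omega$ modulo $\pp$. Thus $\pp\notin\sing(\omega')$, and $\omega'$ has a first integral at $\pp$ by Lemma \ref{L:nonsingular}. If $P\notin\pp$, then $\sigma'$ has coefficients in $\OO_\pp$, and $\omega'$ has a first integral at $\pp$ by Lemma \ref{L:eigenform}. Proposition \ref{P:purity} now gives $\omega'=u\,df$ with $u$ a unit and $f\in\mm$.

Since $\sigma'=(u/P)\,df$ is closed, we have $d(P/u)\wedge df=0$. By Lemma \ref{L:constants}, $P/u=A(f)$ for some $A\in\OO^p[t]$ of degree less than $p$. Hence
\[
\omega=u\,df+P\gamma=u\,\bigl(df+A(f)\gamma\bigr). \qedhere
\]
\end{proof}

For the last assertion of Theorem \ref{THM:A}, note that the coefficients of $A$ have zero differential. So the differential of $dt+A(t)\gamma$ is $A'(t)\,dt\wedge\gamma$, and this form is integrable.

\begin{ex}\label{Ex:notclosed}
One cannot replace the normal form by a unit times a closed form. Let $f=x_1x_2+x_3x_4$ and $\omega=df+f\,dx_1$, on a germ of dimension four. The coefficients of $\omega$ generate $\mm$. The form $\sigma=\omega/f$ is closed, and $\Car\sigma=df/f$ is not proportional to $\sigma$. By \eqref{E:Cartier}, $\omega$ is not $p$-closed. If $u\omega$ were closed for some unit $u$, then $d(uf)\wedge\omega=0$, and $uf$ would be a $p$-th power. This is impossible, since its initial form $u(0)f$ is not a $p$-th power.
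\end{ex}

\begin{remark}
As over $\mathbb C$, the assumption on the singular set is sharp. If $\omega$ is a unit times the pull-back of a nonsingular integrable form, then $d\omega=\theta\wedge\omega$ for some $\theta\in\Omega^1$. This fails at the origin for $\omega=x_2\,dx_1+\lambda x_1\,dx_2$ with $\lambda\neq0,1$.
\end{remark}

\section{Foliations of higher codimension}

In this section $\OO$ is a ring of formal power series. We write the generators of a Pfaffian system as a column vector $\omega$ of $1$-forms. For a derivation $v$, the contraction $\omega(v)$ is then a column vector of functions.

\subsection{The \texorpdfstring{$p$}{p}-curvature of a pull-back}
For a pull-back of a nonsingular system, the map $v\mapsto\omega(v^p)$ extends from tangent derivations to all derivations, in a constrained way.

\begin{lemma}\label{L:extension}
Suppose that $\omega$ generates the pull-back of a nonsingular integrable system of rank $q$. Then there are a $q\times q$ matrix $\theta$ of $1$-forms and, for each $v\in\Der(\OO)$, a vector $b(v)\in\OO^{\oplus q}$ and a $q\times q$ matrix $L(v)$ over $\OO$, such that for all $v,w\in\Der(\OO)$ and $h,h'\in\OO$:
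\begin{enumerate}
\item\label{I:linear} $b(hv+h'w)=h^p\,b(v)+h'^{\,p}\,b(w)$;
\item\label{I:tangent} $b(v)=\omega(v^p)$ whenever $\omega(v)=0$;
\item\label{I:horizontal} $d\,b(v)=L(v)\,\omega-\theta\,b(v)$;
\item\label{I:commute} $L(v)\,b(w)=L(w)\,b(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After reordering its coordinates $z_1,\ldots,z_m$, the nonsingular system is generated by forms $dz_a+\sum_{j>q}c_{aj}\,dz_j$ with $1\le a\le q$. Let $\varphi=(\varphi_1,\ldots,\varphi_m)$ be the map through which we pull it back. Introduce new variables $t=(t_1,\ldots,t_q)$, and pull the system back to $\OO[[t]]$ through
\[
(\varphi_1+t_1,\ldots,\varphi_q+t_q,\varphi_{q+1},\ldots,\varphi_m).
\]
After multiplying both $t$ and the generators by the same element of $\mathrm{GL}_q(\OO)$, we obtain an integrable system of the shape
\[
\widetilde\omega=dt+\omega+\theta\,t+\cdots .
\]
The omitted terms have order at least two in $t$ and do not involve $dt$.

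For $v\in\Der(\OO)$, let $\nabla_v$ be the unique derivation of $\OO[[t]]$ that extends $v$ and is killed by $\widetilde\omega$. Thus
\begin{equation}\label{E:nabla}
\nabla_v\,t=-\omega(v)-\theta(v)\,t-\cdots .
\end{equation}
Since $\widetilde\omega$ is integrable, $\nabla$ is a flat connection on the $\OO$-module $\OO[[t]]$. Its $p$-curvature $\Psi_v=\nabla_v^p-\nabla_{v^p}$ is $p$-linear in $v$, see \cite[Proposition 5.2]{Katz}. In other words, $\Psi_v=\sum a_i^p\,\nabla_{\partial_i}^p$ for $v=\sum a_i\partial_i$. Consequently the $\Psi_v$ are $\OO$-linear derivations of $\OO[[t]]$, which commute with each other and with every $\nabla_{\partial_i}$.

Define $b(v)$ and $L(v)$ by
\[
\Psi_v\,t=b(v)+L(v)\,t+\cdots .
\]
Item \eqref{I:linear} is $p$-linearity. If $\omega(v)=0$, then $\nabla_v$ preserves the ideal $(t)$, and \eqref{E:nabla} applied to $v^p$ gives Item \eqref{I:tangent}. Items \eqref{I:horizontal} and \eqref{I:commute} follow by setting $t=0$ in the identities $\nabla_{\partial_i}\Psi_v\,t=\Psi_v\nabla_{\partial_i}t$ and $\Psi_w\Psi_v\,t=\Psi_v\Psi_w\,t$.
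\end{proof}

\subsection{The counterexample}\label{SS:example}
Let $r=q-1\ge3$, and use coordinates $x_1,\ldots,x_r$, $y_1,\ldots,y_r$, $s$ on $\mathbb A^{2r+1}_{\field}$. Choose $m\in\{2,3\}$ prime to $p$, and put
\[
f=x_1x_2+x_3^m+\cdots+x_r^m,\qquad f_i=\frac{\partial f}{\partial x_i}.
\]
Let $g\in\mm$ be the reduction modulo $p$ of the polynomial with integer coefficients
\[
\frac1p\Bigl((x_1x_2)^p+x_3^{mp}+\cdots+x_r^{mp}-f^p\Bigr).
\]
It satisfies $dg=\sum_i f_i^p\,x_i^{p-1}dx_i-f^{p-1}df$. Set $Y=\sum_i f_i^p\,y_i-g$, and consider the $q$ forms
\begin{equation}\label{E:system}
\begin{aligned}
\omega_0&=df,\\
\omega_i&=dy_i-x_i^{p-1}dx_i \qquad (1\le i<r),\\
\omega_r&=dy_r-x_r^{p-1}dx_r-Y s^{p-1}ds .
\end{aligned}
\end{equation}
With $\lambda_0=f^{p-1}$ and $\lambda_i=f_i^p$ for $1\le i\le r$, we have
\begin{equation}\label{E:dY}
dY=\sum_{a=0}^r\lambda_a\,\omega_a+f_r^p\,Ys^{p-1}ds .
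\end{equation}
Note that every $\lambda_a$ belongs to $\mm$.

The forms $\omega_0,\ldots,\omega_{r-1}$ are closed, and \eqref{E:dY} gives $d\omega_r=-s^{p-1}\sum_a\lambda_a\,\omega_a\wedge ds$. Hence the system \eqref{E:system} is integrable. The forms
\begin{equation}\label{E:basis}
dx_1,\ldots,dx_r,\ \omega_1,\ldots,\omega_r,\ ds
\end{equation}
are a basis of the module of $1$-forms. So the singular set is $\{f_1=\cdots=f_r=0\}$, which has codimension $r$.

\subsection{Proof of Theorem \ref{THM:B}}
By \S\ref{SS:example}, it is enough to prove the following.

\begin{thm}
The formal germ at the origin of the system \eqref{E:system} is not the pull-back of a nonsingular integrable system of rank $q$.
\end{thm}
\begin{proof}
Assume that it is, and let $b$, $L$ and $\theta$ be given by Lemma \ref{L:extension}. We index vectors and matrices by $0,\ldots,r$, and write $\epsilon_0,\ldots,\epsilon_r$ for the standard basis. We will contradict Item \eqref{I:commute}.

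First consider
\[
w=\frac{\partial}{\partial s}+Ys^{p-1}\frac{\partial}{\partial y_r},
\]
which is killed by every $\omega_a$. The derivation $w^p$ kills all coordinates except $y_r$, so $w^p=h\,\partial/\partial y_r$ for some $h\in\OO$. Since $w(Y)=f_r^ps^{p-1}Y$, formula \eqref{E:Jacobson} gives
\[
h\,f_r^p=w^p(Y)=\bigl(f_r^{p^2}s^{p(p-1)}-f_r^p\bigr)Y .
\]
Thus $h=cY$, where $c=(f_rs)^{p(p-1)}-1$ is a unit with $dc=0$. By Item \eqref{I:tangent},
\begin{equation}\label{E:bw}
b(w)=cY\,\epsilon_r .
\end{equation}
The last row of Item \eqref{I:horizontal} reads $c\,dY=\sum_aL(w)_{ra}\,\omega_a-cY\theta_{rr}$. Together with \eqref{E:dY}, it shows that
\[
\sum_{a=0}^r\bigl(L(w)_{ra}-c\lambda_a\bigr)\,\omega_a\in Y\,\Omega^1 .
\]
We expand this in the basis \eqref{E:basis}. As $f_1=x_2$ and $f_2=x_1$ are coprime, we get
\begin{equation}\label{E:Lw}
L(w)_{ra}\equiv c\,\lambda_a \pmod Y\qquad(0\le a\le r).
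\end{equation}

Next, for $i=1,2$, let $v_i=\partial/\partial x_i+x_i^{p-1}\,\partial/\partial y_i$. The derivation
\[
v=x_1v_1-x_2v_2=\Bigl(x_1\frac{\partial}{\partial x_1}-x_2\frac{\partial}{\partial x_2}\Bigr)+\Bigl(x_1^p\frac{\partial}{\partial y_1}-x_2^p\frac{\partial}{\partial y_2}\Bigr)
\]
is killed by every $\omega_a$. The two summands commute. The first is equal to its own $p$-th power, and the $p$-th power of the second is zero. Hence $\omega(v^p)=-x_1^p\epsilon_1+x_2^p\epsilon_2$. Items \eqref{I:linear} and \eqref{I:tangent} yield
\[
x_1^p\bigl(b(v_1)+\epsilon_1\bigr)=x_2^p\bigl(b(v_2)+\epsilon_2\bigr),
\]
and therefore
\begin{equation}\label{E:bv}
b(v_1)=-\epsilon_1+x_2^p\,\phi\qquad\text{for some }\phi\in\OO^{\oplus q}.
\end{equation}

By Item \eqref{I:commute} and \eqref{E:bw}, the vector $L(w)\,b(v_1)=L(v_1)\,b(w)$ is divisible by $Y$. By \eqref{E:Lw}, \eqref{E:bv} and the equality $\lambda_1=x_2^p$, its last entry is congruent modulo $Y$ to
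\[
c\,x_2^p\Bigl(-1+\sum_{a=0}^r\lambda_a\phi_a\Bigr).
\]
The factor in parentheses is a unit, because every $\lambda_a$ lies in $\mm$. So $Y$ divides $x_2^p$. Since $Y\in\mm$, this forces $x_2$ to divide $Y$. But $Y$ contains the monomial $x_1^py_2$, a contradiction.
\end{proof}

\end{document}
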